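\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\symd}{\mathbin{\triangle}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\crit}{crit}

\title{Minimax Estimation of a Convex Polytope from a Uniform Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polytope in $\R^d$ with at most $r$ vertices is to be recovered from $n$ points drawn uniformly in it. The minimax risk for the volume of the symmetric difference was known only up to a factor $\log n$. We show that it is of order $(r/n)\log\log n$ when $d\le 3$ and of order $(r/n)\log(r\log n)$ when $d\ge4$, for $d+2\le r\le n^\gamma$ and any $\gamma<(d-1)/(d+1)$. The rates are the same if $r$ counts facets. A sample splitting argument shows that the maximum likelihood estimator attains them, and a held-out count adapts to an unknown $r$ at no cost. For fixed $r$, the minimax rate for the volume of the polytope is $(\log\log n)/n$.
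\end{abstract}

\section{Introduction}

Let $\cX_n=\{X_1,\dots,X_n\}$ be independent points, uniform in an unknown convex polytope $S\subset\R^d$, where $d\ge2$. We ask how accurately $S$ can be recovered from them. Write $\mu$ for Lebesgue measure and $\E_S$ for the expectation under this model. The error of a set $A$ is measured by
\[
\ell(A,S)=\mu(A\symd S)/\mu(S),
\]
where $\symd$ is the symmetric difference. All that is known about $S$ is a bound on its complexity:
\begin{equation}\label{class}
\text{$S$ has at most $r$ vertices, or $S$ has at most $r$ facets.}
\end{equation}

\begin{Def}
Let $\cV_r$ be the class of $d$-dimensional convex polytopes with at most $r$ vertices, and $\cF_r$ the class of those with at most $r$ facets. A statement about $\cP_r$ is made for each of these two classes. The minimax risk is $R_n(\cP_r)=\inf_{\hat S}\sup_{S\in\cP_r}\E_S[\ell(\hat S,S)]$, the infimum being over all estimators.
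\end{Def}

\citet{brunel16} bounded the minimax risk over $\cV_r$ by a multiple of $r\log(n)/n$, and left open whether the logarithm is needed. It turns out that it can be reduced but not removed, and that the answer changes in dimension four. The correct rate is
\begin{equation}\label{psi}
\psi(r,n)=
\begin{cases}
\dfrac rn\,\log\log n, & d=2,3,\\[2ex]
\dfrac rn\,\log(r\log n), & d\ge4.
\end{cases}
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise they depend only on $d$, and so does the meaning of ``$n$ large''.

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
Fix $0<\gamma<(d-1)/(d+1)$. There are $c_\gamma>0$ and $n_\gamma$, depending only on $(d,\gamma)$, such that for $n\ge n_\gamma$ and $d+2\le r\le n^\gamma$,
\[
R_n(\cP_r)\ge c_\gamma\,\psi(r,n).
\]
\end{thm}

The range of $\gamma$ cannot be enlarged, because the sample convex hull has risk $O(n^{-2/(d+1)})$ whatever $r$ is. The iterated logarithm comes from the corners of $S$. A corner can be cut off in many nearly disjoint ways by thin caps of equal volume, and one of these caps will be empty by chance even when that volume is of order $(\log\log n)/n$. The same effect limits the estimation of the single number $\mu(S)$.

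\begin{thm}\label{thm:volume}
For $r\ge d+2$ and $n$ large, every estimator $\hat V$ satisfies
\[
\sup_{S\in\cP_r}\E_S\bigg[\frac{|\hat V-\mu(S)|}{\mu(S)}\bigg]\ge c\,\frac{\log\log n}{n}.
\]
\end{thm}

\subsection{The estimators}

Let $\hat S_r$ have least volume among the members of $\cP_r$ that contain $\cX_n$.\footnote{When $n\ge d+1$ a minimizer exists almost surely, by compactness. Any measurable choice will do.} This is the maximum likelihood estimator, and for $\cV_r$ it is the estimator of \citet{brunel16}.

\begin{thm}\label{thm:upper}
For $n$ large, every $r\ge d+1$ and every $S\in\cP_r$,
\[
\E_S[\ell(\hat S_r,S)]\le C\,\psi(r,n).
\]
\end{thm}

Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the order of the minimax risk. Since $|\mu(A)-\mu(S)|\le\mu(A\symd S)$, they also show, with Theorem~\ref{thm:volume}, that $\mu(\hat S_r)$ is rate optimal for the volume when $r\ge d+2$ is fixed.

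The proof of Theorem~\ref{thm:upper} takes its main idea from \citet{apr16}. They estimate the volume of a smooth set by splitting the sample. A hull of the first part lies inside the set and leaves a thin gap, and the number of points of the second part in that gap is binomial with a small mean. We put this count to a different use. Any polytope that contains the sample contains the convex hull of the first half, so among the remaining points only those in the gap constrain it. For fixed $r$ there are about $(\log n)^{d-1}$ of them. The logarithm of the sample size in the usual bounds is then replaced by the logarithm of this number.

Held-out counts also tell us which $r$ to use. Let $\cX'$ consist of the first $n'=\lfloor n/2\rfloor$ points and $\cX''$ of the other $n''=n-n'$, and proceed as follows.
\begin{enumerate}
\item For $0\le j\le j_n:=\lceil d\log_2n\rceil$, let $Q_j$ be a polytope of least volume in $\cP_{2^j(d+1)}$ containing $\cX'$. The last one is $\conv\cX'$; call its volume $\hat V_0$.
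\item Let $N_j$ be the number of points of $\cX''$ outside $Q_j$.
\item Output $\tilde S=Q_{\hat\jmath}$, where $\hat\jmath$ minimizes
\begin{equation}\label{crit}
\crit(j)=\mu(Q_j)+8\hat V_0\,\frac{N_j+j}{n''}.
\end{equation}
\end{enumerate}

\begin{thm}\label{thm:adaptive}
For $n$ large and every convex body $S$, we have $\E_S[\ell(\tilde S,S)]\le Cn^{-2/(d+1)}$. If $S\in\cP_r$, then also $\E_S[\ell(\tilde S,S)]\le C\psi(r,n)$.
\end{thm}

\begin{rem}
It is also common to assume $S\subset[0,1]^d$ and to use the loss $\mu(A\symd S)$. The rates are unchanged. The upper bounds carry over because $\mu(S)\le1$. Each family used in our lower bounds has an affine image in $[0,1]^d$ whose members have volume at least $c$.
\end{rem}

\subsection{Related work}

For general convex bodies the minimax rate is $n^{-2/(d+1)}$ and the sample convex hull attains it; see \citet{mt95} and the survey of \citet{brunel18}. For a fixed polytope the hull has error of order $(\log n)^{d-1}/n$ \citep{bb93}. \citet{brunel16} improves this to $r\log(n)/n$ and gives an adaptive version of his estimator. As far as we know this was the best upper bound for the class, and no lower bound above the parametric order $r/n$ was available. In a regression model with noisy labels the rate for polytopes is $\log(n)/n$ \citep{brunel13}, so the answer here could have been either of the two.

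\citet{br16} estimate the volume of a convex body by correcting the bias of the hull, in a Poisson model. On polytopes their error is of order $(\log n)^{(d-1)/2}/n$. Our results show that the optimal order for fixed $r$ is smaller than this, but larger than $1/n$. An iterated logarithm arising from a choice among dyadic scales also appears in the work of \citet{ghz20} on piecewise constant isotonic regression.

In classification, \citet{gk06} and \citet{hanneke16} sharpen the logarithm in the bound of \citet{behw89} by restricting attention to the region where the remaining hypotheses disagree. Hanneke does so by splitting the sample. Our Lemma~\ref{lem:split} is an argument of this kind, with the gap left by the convex hull as the region.

The change between dimensions three and four has a combinatorial counterpart. The Vapnik--Chervonenkis (VC) dimension of $\cF_r$ is of order $r$ for $d\le3$ \citep{dg95} and of order $r\log r$ for $d\ge4$ \citep{cmk19}. \citet{kupavskii20} bounds that of $\cV_r$ by $O(r\log r)$. A large VC dimension does not by itself give a lower bound in our model, since the polytopes that shatter a set may be easy to tell apart elsewhere. Our construction for $\cV_r$ is inspired by the dyadic rectangles of \citet{pt13} and the empty ellipses of \citet{deg08}, and it uses digital nets \citep{niederreiter92}. Denting a fixed body at random is the device of \citet{mt95} and \citet{apr16}.

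\subsection{Content}

Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:lower} and~\ref{thm:volume}, and Section~\ref{sec:upper} those of Theorems~\ref{thm:upper} and~\ref{thm:adaptive}. Section~\ref{sec:discussion} says what is not covered. A counting lemma is proved in the Appendix.

\section{Minimax lower bounds}\label{sec:lower}

We start with one dent in a simplex, which gives Theorem~\ref{thm:volume}. We then show how to attach many independent random pieces to one polytope, and construct the pieces.

\subsection{A dented simplex}\label{sec:simplex}

Let $J=\lceil\sqrt{\log n}\,\rceil$, so that $J^J=n^{o(1)}$. Let $K_0=\{x\in[0,\infty)^d:\sum_ix_i\le1\}$. Given $0<t\le J^{-J}$ and $1\le j\le J$, put $a_j=J^{-j}$, $b_j=tJ^j$ and
\[
D_j=\{x\in K_0:\ x_1/a_j+x_2/b_j+x_3+\dots+x_d<1\},\qquad S_j=K_0\setminus D_j.
\]
The polytope $S_j$ is the convex hull of $e_1,\dots,e_d,a_je_1,b_je_2$, and it belongs to both $\cV_{d+2}$ and $\cF_{d+2}$. If $i<j$, averaging the inequalities that define $D_i$ and $D_j$ shows that $x_1/(2a_j)+x_2/(2b_i)+x_3+\dots+x_d<1$ on $D_i\cap D_j$. Since $a_jb_j=t$ and $a_jb_i\le t/J$,
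\begin{equation}\label{dents}
\mu(D_j)=t\,\mu(K_0),\qquad \mu(D_i\cap D_j)\le\frac{4t}{J}\,\mu(K_0)\quad(i\ne j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $t=(\log J)/(4n)$, which is at most $\min(J^{-J},1/4)$ for $n$ large. Compare the law of the sample under $K_0$ with the mixture of its laws under $S_1,\dots,S_J$. The likelihood ratio is
\[
L=\frac1J\sum_{j=1}^J(1-t)^{-n}\,\mathbf 1\{\cX_n\cap D_j=\emptyset\}.
\]
With $t_{ij}=\mu(D_i\cap D_j)/\mu(K_0)$, \eqref{dents} gives
\[
\E_{K_0}[L^2]=\frac1{J^2}\sum_{i,j}\bigg(\frac{1-2t+t_{ij}}{(1-t)^2}\bigg)^n
\le\frac1{J^2}\sum_{i,j}e^{2nt_{ij}}
\le J^{-1/2}+e^{2(\log J)/J}.
\]
The right-hand side tends to $1$, so the total variation distance between the two laws is at most $1/2$ for $n$ large. The volumes under the two hypotheses differ by $t\mu(K_0)$. Hence the two mean absolute errors of $\hat V$ add up to at least $t\mu(K_0)/2$, and the maximal relative risk is at least $t/4\ge c(\log\log n)/n$.
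\end{proof}

\subsection{Attaching many random pieces}

We write $|F|$ for the $(d-1)$-dimensional volume of $F\subset\R^{d-1}$. The constant $\rho\in(0,1/2]$ in the next definition depends only on $d$, and is small enough for the proof of Lemma~\ref{lem:tents}.

\begin{Def}\label{def:tent}
A random polytope $T$, taking finitely many values in $\cP_k$, is a \emph{$(k,\Delta,\eta)$-tent} if there are a fixed $(d-1)$-dimensional polytope $F$ and a fixed convex body $K$ such that
\begin{enumerate}
\item[(a)] $F\times\{0\}\subset T\subset K\subset F\times[0,1]$;
\item[(b)] $\mu(K\setminus T)\le\Delta|F|$;
\item[(c)] $\P\big(\mu(T\symd T')\le\rho\Delta|F|\big)\le e^{-\eta}$ for every possible value $T'$ of $T$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:glue}
There is $c_0>0$, depending only on $d$, with the following property. Suppose that a $(k,\Delta,\eta)$-tent exists with $\eta\ge4$, and that an integer $m\ge1$ satisfies
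\[
2^d+2m^{d-1}k\le r,\qquad \eta\,m^{d+1}\le c_0\,n\Delta.
\]
Then $R_n(\cP_r)\ge c\,m^{d-1}\eta/n$.
\end{lem}

\begin{proof}
By John's theorem we may assume, after an affine map of $\R^{d-1}$, that $B(0,1/d)\subset F\subset B(0,1)$.

\emph{Tilting the walls.} For $\theta\in(0,1]$, to be chosen later, consider the projective map
\[
\Psi(p,h)=\Big(\frac p{1+h},\frac{\theta h}{1+h}\Big),\qquad (p,h)\in F\times[0,1].
\]
It preserves convexity and face numbers and fixes $F\times\{0\}$. Its Jacobian $\theta(1+h)^{-d-1}$ lies between $2^{-d-1}\theta$ and $\theta$. Its image lies in the cone
\[
\Gamma=\{(p,z):\ z\le\theta,\ p\in(1-z/\theta)F\},
\]
and satisfies $\|p\|\le1$ and $0\le z\le1$. Let $\Gamma^-=\Gamma\cap\{z\le0\}$. Note that
\begin{equation}\label{incone}
z\le0\ \text{ and }\ d\|p\|\le1+|z|\quad\Longrightarrow\quad(p,z)\in\Gamma^-.
\end{equation}

\emph{Placing the tents.} Let $\mathcal A=(d+3)\{1,\dots,m\}^{d-1}$, a set of $g=m^{d-1}$ sites. For $a\in\mathcal A$ define the volume preserving affine map
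\[
\Sigma_a(p,z)=\big(a+p,\ z-\|a\|^2-2\langle a,p\rangle\big),
\]
and let $F_a$, $\Gamma_a$, $\Gamma_a^-$ be the images of $F\times\{0\}$, $\Gamma$, $\Gamma^-$. Take independent copies $T_a$ of $T$ and set
\[
T_a^*=\Sigma_a\Psi(T_a),\qquad K_a^*=\Sigma_a\Psi(K).
\]
If $a'\ne a$, then $K_{a'}^*\subset\Gamma_a^-$. Indeed, put $D=\|a'-a\|\ge d+3$. For $(p',z')\in\Psi(K)$, the point $(p,z)=\Sigma_a^{-1}\Sigma_{a'}(p',z')$ has
\[
\|p\|\le D+1,\qquad z=z'-D^2-2\langle a'-a,p'\rangle\le1-D^2+2D.
\]
As $d(D+1)\le D^2-2D$, \eqref{incone} applies.

Let $M=(m+1)(d+3)$ and $Z=2dM^2$, and consider the boxes
\[
W_0=[0,M]^{d-1}\times[-2Z,-Z],\qquad W=[0,M]^{d-1}\times[-2Z,Z].
\]
Their volumes are $V$ and $3V$, where $V=2dM^{d+1}\le Cm^{d+1}$. The last coordinate of $\Sigma_a(p,z)$ equals $z+\|p\|^2-\|a+p\|^2$, so every $K_a^*$ lies in $W$. By the same identity, a point $(p,z)\in\Sigma_a^{-1}(W_0)$ has $\|p\|\le\sqrt d\,M$ and $z\le-(d+1)M^2$. Hence $W_0\subset\Gamma_a^-$ by \eqref{incone}.

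Define a fixed polytope $P_0$ by
\[
P_0=\conv\Big(W_0\cup\bigcup_aF_a\Big)\ \text{ for the class }\cV_r,\qquad
P_0=W\cap\bigcap_a\Gamma_a^-\ \text{ for the class }\cF_r.
\]
In both cases $W_0\cup\bigcup_aF_a\subset P_0\subset W\cap\bigcap_a\Gamma_a^-$. Our random polytope and its envelope are
\[
S=P_0\cup\bigcup_aT_a^*,\qquad \bar K=P_0\cup\bigcup_aK_a^*.
\]
The pieces in each union have disjoint interiors.

To see that $S$ is convex, add the tents one at a time. Just before $T_a^*$ is added we have a convex set $P'$ with $F_a\subset P'\subset\Gamma_a^-$. A segment from $T_a^*$ to $P'$ stays in $\Gamma_a$, so it meets the hyperplane of $F_a$ inside $F_a$. It is thus the union of a segment in $T_a^*$ and a segment in $P'$.

In the first case $S=\conv(W_0\cup\bigcup_aT_a^*)$ has at most $2^d+gk$ vertices. In the second case $F\times\{0\}$ is a facet of $T$, so $F$ has at most $k-1$ facets and $\Gamma^-$ has at most $k$. The boundary of $S$ is then covered by $2d+2gk$ hyperplanes. In both cases $S\in\cP_r$ and $V\le\mu(S)\le3V$.

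\emph{Bounding the risk.} Choose $\theta=\eta V/(16n\Delta|F|)$, which is at most $1$ if $c_0$ is small. By (b),
\[
\mu(\bar K\setminus S)\le g\theta\Delta|F|=\frac{g\eta V}{16n}.
\]
For every value of $S$, the law of the sample therefore has density at most $(\mu(\bar K)/\mu(S))^n\le e^{g\eta/16}$ with respect to the law of a uniform sample from $\bar K$.

Let $u=2^{-d-2}\rho\,g\theta\Delta|F|$, and let $S'$ be a possible value of $S$, made from tents $T'_a$. If $\mu(S\symd S')\le u$, then $\mu(T_a\symd T_a')\le\rho\Delta|F|$ at no fewer than $g/2$ sites. By (c) and independence, this has probability at most $2^ge^{-g\eta/2}\le e^{-g\eta/4}$. By the triangle inequality, every fixed Borel set $A$ satisfies
\[
\P\big(\mu(A\symd S)\le u/2\big)\le e^{-g\eta/4}.
\]
Now let $\hat S$ be any estimator. Replace the sample by an independent one from $\bar K$, at the cost of the density bound. This gives
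\[
\P\big(\mu(\hat S\symd S)\le u/2\big)\le e^{g\eta/16}e^{-g\eta/4}\le e^{-3/4}<1/2.
\]
The Bayes risk is thus at least $u/(12V)\ge c\,g\eta/n$.
\end{proof}

\subsection{Construction of the tents}

\begin{lem}\label{lem:tents}
The following exist for each of the two classes.
\begin{enumerate}
\item[(i)] A $(d+2,\ J^{-J}/d,\ \log J)$-tent, if $J\ge8$.
\item[(ii)] A $(\lceil Ck\rceil,\ \Delta,\ ck\log k)$-tent with $\Delta\ge ck^{-5}$, if $d\ge4$ and $k=6^s$ with $s\ge8$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the polytopes $S_j$ of Section~\ref{sec:simplex} with $t=J^{-J}$ and $j$ uniform. They all contain the facet of $K_0$ opposite the origin. Apply an affine map that sends this facet to a set $F\times\{0\}$ and the origin to a point of $F\times\{1\}$. The image $K$ of $K_0$ has volume $|F|/d$. By \eqref{dents}, (b) holds with $\Delta=t/d$, and the symmetric difference of two distinct values has volume at least $2(1-4/J)\Delta|F|\ge\Delta|F|$. This gives (c).

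For (ii) it is enough to treat $d=4$. Taking the product with $[0,1]^{d-4}$ multiplies the number of vertices by $2^{d-4}$ and adds $2(d-4)$ facets.

Let $G=\{0,1/k,\dots,1\}$, and let $E$ be the polygon with vertices $(x,x-x^2)$, $x\in G$. We use coordinates $(x,u,y,v)$ on $\R^4$, with $u$ as the height, and take $K=E\times E$ and $F=[0,1]\times E$. Then $1/8\le|F|\le1/6$. The vertices of $K$ are
\[
w(x,y)=(x,\ x-x^2,\ y,\ y-y^2),\qquad x,y\in G.
\]
On $K$ define $\sig{}$\unskip
$\sigma,\tau\in[0,1/2]$ by $\sigma^2=x-x^2-u$ and $\tau^2=y-y^2-v$. We use three elementary facts.
\begin{itemize}
\item The change of variables from $(x,u,y,v)$ to $(x,\sigma^2,y,\tau^2)$ preserves volume.
\item A point $(x,u)$ lies in $E$ whenever $1/(4k^2)\le x-x^2-u\le x-x^2$.
\item For $a,b\in\R$, the functions $\phi_a=(x-a)^2+\sigma^2$ and $\chi_b=(y-b)^2+\tau^2$ are \emph{affine} in $(x,u,y,v)$. At $w(x,y)$ they equal $(x-a)^2$ and $(y-b)^2$.
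\end{itemize}

\medskip\noindent\emph{The tent with few facets.}
For $1\le i,j\le k-1$ let
\[
D_{ij}=K\cap\{\phi_{i/k}+\chi_{j/k}<1/(4k^2)\}.
\]
Up to its boundary, this is the simplex spanned by $w(i/k,j/k)$ and the points a quarter of the way along the four edges at that vertex. It misses the base $\{u=0\}$. Any three consecutive vertices on the parabola span a triangle of area $k^{-3}$, so all the $D_{ij}$ have the same volume, a constant times $k^{-6}$. They are disjoint, because $\phi_a+\phi_{a'}\ge(a-a')^2/2$ on $K$, and likewise for $\chi$.

Let $\pi$ be a uniformly random map from $\{1,\dots,k-1\}$ to itself, and put $T=K\setminus\bigcup_iD_{i,\pi(i)}$. This polytope has at most $3k+1$ facets, and (b) holds with equality for some $\Delta$ of order $k^{-5}$. If $\mu(T\symd T')\le\Delta|F|/2$, then $\pi$ agrees with the map defining $T'$ in at least half of the places. The probability of this is at most $2^{k-1}(k-1)^{-(k-1)/2}\le e^{-ck\log k}$.

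\medskip\noindent\emph{The tent with few vertices.}
We keep only $O(k)$ of the vertices of $K$, chosen so as to encode about $k\log k$ bits.

Write points of $[0,1)^2$ in base $6$ as $(0.x_1x_2\dots,\ 0.y_1y_2\dots)$. For $1\le l\le s$, a \emph{box of level $l$} is obtained by fixing $x_1,\dots,x_{s-l}$ and $y_1,\dots,y_{l-1}$. There are $k/6$ boxes of each level. Fixing also $(x_{s-l+1},y_l)$ divides a box into $6\times6$ \emph{cells}, of width $\alpha=6^{-(s-l+1)}$ and height $\beta=6^{-l}$. Thus $\alpha,\beta\ge1/k$ and $\alpha\beta=1/(6k)$.

Give each box $B$ a bit $\omega_B\in\{0,1\}$. For each of the $k$ strings $x_1\dots x_s$, define $y_1,\dots,y_s$ in turn by
\[
y_l=x_{s-l+1}+3\omega_B\pmod6,\qquad B=(x_1,\dots,x_{s-l};\ y_1,\dots,y_{l-1}).
\]
Let $\mathcal N_\omega\subset G^2$ be the set of the $k$ points $(0.x_1\dots x_s,\ 0.y_1\dots y_s)$. By induction on $l$, the map $(x_1,\dots,x_s)\mapsto(x_1,\dots,x_{s-l},y_1,\dots,y_l)$ is a bijection. This has two consequences.
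\begin{enumerate}
\item[(N1)] Every product of $6$-adic intervals in $[0,1)^2$ of area at least $1/k$ meets $\mathcal N_\omega$.
\item[(N2)] In a box $B$, the set $\mathcal N_\omega$ occupies exactly the cells $(i,\ i+3\omega_B\bmod6)$, $0\le i\le5$.
\end{enumerate}
Let $T_\omega$ be the convex hull of the points $w(x,y)$, where $(x,y)\in G^2$ is in $\mathcal N_\omega$ or on the boundary of the unit square. It has at most $5k$ vertices, and it contains the base $K\cap\{u=0\}$. We take $T=T_\omega$ with independent fair bits.

\emph{Condition (b).} We claim that
\begin{equation}\label{covered}
K\cap\{\sigma\tau\ge288/k\}\subset T_\omega.
\end{equation}
Let $z\in K\setminus T_\omega$, and take an affine function $q$ that is positive at $z$ and negative on $T_\omega$. Then $q(w(x,y))=f_1(x)+f_2(y)$ for polynomials $f_1,f_2$ of degree at most two. Let $x^*$ and $y^*$ maximize them over $G$, so that $f_1(x^*)+f_2(y^*)\ge q(z)>0$. The points $w(0,y^*)$ and $w(1,y^*)$ lie in $T_\omega$, so $f_1(x^*)$ exceeds both $f_1(0)$ and $f_1(1)$. Therefore $f_1$ is strictly concave, with its maximum at some $a\in(0,1)$. The same holds for $f_2$, with maximum at $b\in(0,1)$. After multiplication by a positive constant,
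\[
q=1-\phi_a/\lambda_1^2-\chi_b/\lambda_2^2
\]
for some $\lambda_1,\lambda_2>0$. Since $q(z)>0$, the values of $\sigma$ and $\tau$ at $z$ satisfy $\sigma<\lambda_1$ and $\tau<\lambda_2$. It follows that the rectangle $\{|x-a|\le\sigma/\sqrt2,\ |y-b|\le\tau/\sqrt2\}$ misses $\mathcal N_\omega$. Its part inside the unit square has sides at least $\sigma/\sqrt2$ and $\tau/\sqrt2$. A subinterval of $[0,1]$ of length $h>0$ contains a $6$-adic interval of length at least $h/12$. So (N1) forces $\sigma\tau/288<1/k$, which proves \eqref{covered}.

With $\epsilon=(288/k)^2$, integration in the variables $(x,\sigma^2,y,\tau^2)$ gives
\[
\mu(K\setminus T_\omega)\le\epsilon\,(1+\log(1/\epsilon)).
\]
Hence (b) holds with $\Delta=Cs/k^2$.

\emph{Condition (c).} Call a box \emph{active} if its level satisfies $3\le l\le s-2$ and it lies in $[1/6,5/6]^2$. The number of active boxes is $N=(s-4)\cdot\frac49\cdot\frac k6\ge sk/27$. We show that each active box on which $\omega$ and $\omega'$ differ contributes $ck^{-3}$ to $\mu(T_\omega\symd T_{\omega'})$.

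Say $\omega_B=0$ and $\omega'_B=1$. By (N2), $\mathcal N_\omega$ has a point $(a,b)$ in the cell $(2,2)$ of $B$, while $\mathcal N_{\omega'}$ has none in the nine cells $\{1,2,3\}^2$. The affine function $\phi_a/\alpha^2+\chi_b/\beta^2$ is thus at least $1$ at every vertex of $T_{\omega'}$, and hence on $T_{\omega'}$. Put $A=42$ and
\[
U_B=\big\{|x-a|\le\alpha,\ \ A^2\alpha^2\le\sigma^2\le2A^2\alpha^2,\ \ |y-b|\le\beta,\ \ A^2\beta^2\le\tau^2\le2A^2\beta^2\big\}.
\]
On this set $(x,y)\in B$. Since $B$ is active, $1/k\le\alpha\le6^{-3}$, so $1/(4k^2)\le\sigma^2\le5/36\le x-x^2$, and similarly for $\tau$. Therefore $U_B\subset K$. Also $\sigma\tau\ge A^2\alpha\beta=294/k$, so $U_B\subset T_\omega$ by \eqref{covered}.

Shrink $U_B$ towards the vertex $w(a,b)$, setting
\[
U_B'=(1-\lambda)\,w(a,b)+\lambda U_B,\qquad\lambda=1/(6A^2).
\]
Then $U'_B\subset T_\omega$ and $\mu(U_B')=4\lambda^4A^4(\alpha\beta)^3\ge ck^{-3}$. The functions $\phi_a$ and $\chi_b$ vanish at $w(a,b)$, so $\phi_a<\alpha^2/2$ and $\chi_b<\beta^2/2$ on $U_B'$. Hence $U_B'$ misses $T_{\omega'}$.

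The function $\sigma^2$ is concave and vanishes at $w(a,b)$. On $U_B'$ we thus have $\alpha^2/6\le\sigma^2<\alpha^2/2$, as well as $(x,y)\in B$. A point of $U_B'$ therefore determines first the level of $B$ and then $B$ itself. So the sets $U_B'$ for different boxes are disjoint, as required.

By Hoeffding's inequality, $\omega$ differs from a given $\omega'$ on more than $N/4$ active boxes, except with probability at most $e^{-N/8}$. When it does, $\mu(T_\omega\symd T_{\omega'})>cs/k^2$. This is (c) with $\eta=sk/216$, provided $\rho$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\xi=1-\gamma(d+1)/(d-1)>0$. Suppose that $r\ge2^{d+1}$ and that we have a $(k_*,\Delta,\eta)$-tent with
\[
k_*\le r/4,\qquad\eta\ge4,\qquad\eta/\Delta\le c_0n^\xi.
\]
Let $m$ be the largest integer with $m^{d-1}k_*\le r/4$. Then $m^{d-1}k_*\ge cr$ and $m^{d+1}\le n^{1-\xi}$. Lemma~\ref{lem:glue} applies and gives
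\begin{equation}\label{general}
R_n(\cP_r)\ge c\,\frac rn\cdot\frac\eta{k_*}.
\end{equation}

The tent in Lemma~\ref{lem:tents}(i) has $\eta/\Delta=n^{o(1)}$. For $r$ above a constant depending on $d$, and $n\ge n_\gamma$, \eqref{general} yields $R_n(\cP_r)\ge c(r/n)\log\log n$. For the remaining $r\ge d+2$ the same bound follows from Theorem~\ref{thm:volume}, applied to $\hat V=\mu(\hat S)$. This settles $d\le3$.

For $d\ge4$ it remains to prove $R_n(\cP_r)\ge c_\gamma(r/n)\log r$, and we may assume that $r$ exceeds any given constant. Use Lemma~\ref{lem:tents}(ii), with $k$ the largest power of $6$ such that $\lceil Ck\rceil\le r/4$ and $k\le n^{\xi/8}$. For $n\ge n_\gamma$ we have $\eta/\Delta\le Ck^7\le c_0n^\xi$. Also $\eta/k_*\ge c\log k\ge c_\gamma\log r$, since $r\le n$. Now apply \eqref{general}.
\end{proof}

\section{Risk bounds for the estimators}\label{sec:upper}

Two quantities enter the analysis. The first is combinatorial. Let $\Pi_r(\nu)$ be the largest number of distinct sets $Y\setminus Q$, $Q\in\cP_r$, that a set $Y$ of $\nu$ points can produce. The following bounds are essentially known, and are proved in the Appendix.

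\begin{lem}\label{lem:count}
For $r\ge d+1$ and $\nu\ge0$ we have $\log\Pi_r(\nu)\le Cr\log(r+\nu)$. If $d\le3$, then $\log\Pi_r(\nu)\le Cr\log(2+\nu/r)$.
\end{lem}

The second is the relative volume of the gap, $\tilde p_\nu=\mu(S\setminus\conv\cX_\nu)/\mu(S)$. We rely on two classical results. First, every convex body $S$ satisfies
\begin{equation}\label{hull}
\E_S[\tilde p_\nu]\le C\nu^{-2/(d+1)}
\end{equation}
\citep{groemer74,bl88}. Second, the convex hull of $\nu\ge2$ uniform points in a simplex has on average at most $C(\log\nu)^{d-1}$ vertices \citep{bl88,dwyer88}.

\begin{lem}\label{lem:gap}
If $S\in\cP_r$ and $\nu\ge2$, then $\E_S[\tilde p_\nu]\le C\Phi\,(\log\nu)^{d-1}/\nu$, where $\Phi=r$ if $d\le3$ and $\Phi=r^d$ if $d\ge4$.
\end{lem}

\begin{proof}
The barycentric subdivision of $S$ has one simplex for each flag of faces $F_0\subset\dots\subset F_{d-1}$. For $d\le3$ there are at most $12r$ flags, by Euler's formula. In general a flag is determined by a choice of one vertex in each $F_i\setminus F_{i-1}$. So there are at most $r^d$ flags if $S\in\cV_r$, and by polarity also if $S\in\cF_r$.

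A vertex of $\conv\cX_{\nu+1}$ is also a vertex of the hull of the sample points lying in the same simplex. Given their number, those points are uniform in the simplex. The expected number of vertices of $\conv\cX_{\nu+1}$ is therefore at most $C\Phi(\log\nu)^{d-1}$. By exchangeability it equals $(\nu+1)\E_S[\tilde p_\nu]$ \citep{efron65}.
\end{proof}

The next lemma is where the sample is split.

\begin{lem}\label{lem:split}
Let $S$ be a convex body, and let $\hat Q$ be any estimator with values in $\cP_r$ that contains $\cX_n$. Then
\[
\E_S\bigg[\frac{\mu(S\setminus\hat Q)}{\mu(S)}\bigg]\le\frac{2+\E[\log_2\Pi_r(H)]}{n''},
\]
where, given $\cX'$, the variable $H$ is binomial with parameters $(2n'',\tilde p_{n'})$.
\end{lem}

\begin{proof}
Pair each point of $\cX''$ with a new independent uniform point of $S$, called a ghost. Let $Y$ consist of the points of $\cX''$ and the ghosts that fall in the gap $S\setminus\conv\cX'$, and let $H=\#Y$. It has the stated distribution.

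Since $\hat Q\supset\conv\cX'$, every ghost outside $\hat Q$ belongs to $Y$. Since $\hat Q\supset\cX''$, the set $Y\setminus\hat Q$ contains only ghosts. Consequently
\[
n''\,\E_S\big[\mu(S\setminus\hat Q)/\mu(S)\big]=\E[\#(Y\setminus\hat Q)]\le\E[\Lambda],
\]
where $\Lambda$ is the largest size of a set $Y\setminus Q$, $Q\in\cP_r$, that contains only ghosts.

Condition on $\cX'$ and on the unordered pairs. This fixes $Y$ and the at most $\Pi_r(H)$ sets $Y\setminus Q$. The ghost in each pair is then decided by an independent fair coin, so a given set of $i$ points consists of ghosts with probability at most $2^{-i}$. The conditional expectation of $\Lambda$ is therefore at most
\[
\sum_{i\ge1}\min\{1,\ 2^{-i}\Pi_r(H)\}\le2+\log_2\Pi_r(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The polytope $S$ itself competes in the definition of $\hat S_r$, so $\mu(\hat S_r)\le\mu(S)$. Hence $\mu(\hat S_r\symd S)\le2\mu(S\setminus\hat S_r)$, and we may apply Lemma~\ref{lem:split}. By Lemma~\ref{lem:gap}, $\E[H]\le C\Phi(\log n)^{d-1}$. The bounds of Lemma~\ref{lem:count} are concave in $\nu$, so Jensen's inequality gives
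\[
\E[\log\Pi_r(H)]\le
\begin{cases}
Cr\log\big(2+C(\log n)^{d-1}\big), & d\le3,\\
Cr\log\big(r+Cr^d(\log n)^{d-1}\big), & d\ge4.
\end{cases}
\]
In both cases this is at most $Cn\,\psi(r,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Write $V=\mu(S)$ and $p_j=\mu(S\setminus Q_j)/V$, so that
\[
\mu(Q_j\symd S)=\mu(Q_j)-V+2Vp_j.
\]
Given $\cX'$, the count $N_j$ is binomial with parameters $(n'',p_j)$. As $1-e^{-1}>1/2$, we have $\E[\exp(n''p_j/2-N_j)]\le1$. Let $\zeta$ be the positive part of $\max_j(n''p_j/2-N_j-j)$. Then $\E[e^\zeta]\le1+\sum_{j\ge0}e^{-j}\le3$, so $\E[\zeta]\le\log3$. By the definition of $\zeta$, for all $j$,
\[
p_j\le2(N_j+j+\zeta)/n''.
\]

On the event $\hat V_0\ge V/2$ it follows that, for every $j$,
\begin{align*}
\mu(\tilde S\symd S)
&\le\crit(\hat\jmath)-V+4V\zeta/n''\\
&\le\crit(j)-V+4V\zeta/n''\\
&\le\mu(Q_j\symd S)+8V(N_j+j)/n''+4V\zeta/n''.
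\end{align*}
On the complementary event, $\mu(\tilde S)\le\crit(j_n)\le CV$, so the loss is bounded. That event has probability at most $Ce^{-cn}$. Indeed, by \eqref{hull} and Markov's inequality there is $n_1$, depending only on $d$, such that the hull of $n_1$ points covers half of $S$ with probability at least $1/2$. The set $\cX'$ contains $\lfloor n'/n_1\rfloor$ independent groups of that size.

Taking expectations and using $p_j\le\ell(Q_j,S)$, we obtain
\[
\E_S[\ell(\tilde S,S)]\le9\,\E_S[\ell(Q_j,S)]+C(j+1)/n,\qquad0\le j\le j_n.
\]
The choice $j=j_n$ and \eqref{hull} give the first claim. For the second we may assume $r\le n$, since otherwise $\psi(r,n)\ge1$. Take the least $j$ with $2^j(d+1)\ge r$. Then $j\le r$ and $2^j(d+1)\le2r$, and Theorem~\ref{thm:upper}, applied to $\cX'$, completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\medskip\noindent{\em The range of $r$.}
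Two boundary cases are not covered by Theorem~\ref{thm:lower}. One is $r=d+1$, where $S$ is a simplex and there is no spare vertex or facet with which to make a dent. The other is the window $r=n^{(d-1)/(d+1)-o(1)}$, in which the rate \eqref{psi} gives way to $n^{-2/(d+1)}$. There our bounds agree only up to a factor $n^{o(1)}$.

\medskip\noindent{\em Volume.}
We have determined the rate for $\mu(S)$ only when $r$ is fixed. When $r$ grows, errors at different corners can cancel, and a bias correction as in \citet{apr16} or \citet{br16} may do better than $\mu(\hat S_r)$. The exact dependence on $r$ remains to be found.

\medskip\noindent{\em Computation.}
Our results concern the risk only. Computing $\hat S_r$ is a nonconvex problem. The proof of Theorem~\ref{thm:upper} uses nothing about $\hat S_r$ except that it lies in $\cP_r$, contains the sample, and has volume at most $\mu(S)$. It therefore applies equally to a polytope whose volume is within a factor $1+C\psi(r,n)$ of the minimum.

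\appendix
\section{Appendix: proof of Lemma~\ref{lem:count}}

We use Sauer's lemma. A class of VC dimension at most $v$ cuts out at most $\sum_{i\le v}\binom\nu i$ subsets from $\nu$ points, and this sum is bounded both by $(\nu+1)^v$ and by $(e+e\nu/v)^v$.

\medskip\noindent{\em Facets.}
Half-spaces have VC dimension $d+1$. For $\cF_r$ this gives $\Pi_r(\nu)\le(\nu+1)^{(d+1)r}$.

\medskip\noindent{\em Vertices.}
We follow \citet{kupavskii20}. Write $Q\in\cV_r$ as $\conv\{v_1,\dots,v_r\}$, allowing repetitions. A point $z$ lies in $Q$ if and only if it lies in a nondegenerate simplex spanned by $d+1$ of the $v_i$. This is decided by the orientations of the tuples $(v_{i_0},\dots,v_{i_d})$ and $(z,v_{i_1},\dots,v_{i_d})$. For $\nu$ points $z$, these are the signs of at most $r^d(r+\nu)$ polynomials of degree at most $d$ in the $dr$ coordinates of the $v_i$.

A list of $N$ polynomials of degree at most $D$ in $q$ variables, with $N\ge q\ge2$, has at most $(50DN/q)^q$ sign patterns \citep[Theorem~6.2.1]{matousek02}. Therefore $\Pi_r(\nu)\le(50r^{d-1}(r+\nu))^{dr}$.

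\medskip\noindent{\em Dimensions two and three.}
Here every member of $\cP_r$ has at most $2r$ facets. By Sauer's lemma it suffices to show that the VC dimension is at most $12r$; compare \citet{dg95}.

Let $Y$ be shattered. No point of $Y$ lies in the convex hull of the others, so $Y$ is the vertex set of $\conv Y$. The graph of this polytope is planar, so it has an independent set $I$ with $\#I\ge\#Y/6$. Choose $Q\in\cP_r$ with $Y\setminus Q=I$. The open half-space beyond a facet of $Q$ meets $Y$ only in points of $I$. The vertices of a polytope that lie in an open half-space induce a connected subgraph, so each such half-space contains at most one point of $I$. Hence $\#I\le2r$ and $\#Y\le12r$. \qed

\small
\begin{thebibliography}{99}

\bibitem[Arias-Castro et~al.(2016)]{apr16}
Arias-Castro, E., B.~Pateiro-L\'opez, and A.~Rodr\'iguez-Casal (2016).
Minimax estimation of the volume of a set with smooth boundary. arXiv:1605.01333.

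\bibitem[Baldin and Rei{\ss}(2016)]{br16}
Baldin, N. and M.~Rei{\ss} (2016).
Unbiased estimation of the volume of a convex body. \emph{Stochastic Process. Appl.} 126.

\bibitem[B\'ar\'any and Buchta(1993)]{bb93}
B\'ar\'any, I. and C.~Buchta (1993).
Random polytopes in a convex polytope, independence of shape, and concentration of vertices. \emph{Math. Ann.} 297.

\bibitem[B\'ar\'any and Larman(1988)]{bl88}
B\'ar\'any, I. and D.~G. Larman (1988).
Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35.

\bibitem[Blumer et~al.(1989)]{behw89}
Blumer, A., A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth (1989).
Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36.

\bibitem[Brunel(2013)]{brunel13}
Brunel, V.-E. (2013).
Adaptive estimation of convex polytopes and convex sets from noisy data. \emph{Electron. J. Stat.} 7.

\bibitem[Brunel(2016)]{brunel16}
Brunel, V.-E. (2016).
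Adaptive estimation of convex and polytopal density support. \emph{Probab. Theory Related Fields} 164.

\bibitem[Brunel(2018)]{brunel18}
Brunel, V.-E. (2018).
Methods for estimation of convex sets. \emph{Statist. Sci.} 33.

\bibitem[Csik\'os et~al.(2019)]{cmk19}
Csik\'os, M., N.~H. Mustafa, and A.~Kupavskii (2019).
Tight lower bounds on the VC-dimension of geometric set systems. \emph{J. Mach. Learn. Res.} 20.

\bibitem[Devillers et~al.(2008)]{deg08}
Devillers, O., J.~Erickson, and X.~Goaoc (2008).
Empty-ellipse graphs. In \emph{Proc. 19th ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Dobkin and Gunopulos(1995)]{dg95}
Dobkin, D.~P. and D.~Gunopulos (1995).
Concept learning with geometric hypotheses. In \emph{Proc. 8th Conference on Computational Learning Theory}.

\bibitem[Dwyer(1988)]{dwyer88}
Dwyer, R.~A. (1988).
On the convex hull of random points in a polytope. \emph{J. Appl. Probab.} 25.

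\bibitem[Efron(1965)]{efron65}
Efron, B. (1965).
The convex hull of a random set of points. \emph{Biometrika} 52.

\bibitem[Gao et~al.(2020)]{ghz20}
Gao, C., F.~Han, and C.-H. Zhang (2020).
On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48.

\bibitem[Gin\'e and Koltchinskii(2006)]{gk06}
Gin\'e, E. and V.~Koltchinskii (2006).
Concentration inequalities and asymptotic results for ratio type empirical processes. \emph{Ann. Probab.} 34.

\bibitem[Groemer(1974)]{groemer74}
Groemer, H. (1974).
On the mean value of the volume of a random polytope in a convex set. \emph{Arch. Math.} 25.

\bibitem[Hanneke(2016)]{hanneke16}
Hanneke, S. (2016).
Refined error bounds for several learning algorithms. \emph{J. Mach. Learn. Res.} 17.

\bibitem[Kupavskii(2020)]{kupavskii20}
Kupavskii, A. (2020).
The VC-dimension of $k$-vertex $d$-polytopes. \emph{Combinatorica} 40.

\bibitem[Mammen and Tsybakov(1995)]{mt95}
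Mammen, E. and A.~B. Tsybakov (1995).
Asymptotical minimax recovery of sets with smooth boundaries. \emph{Ann. Statist.} 23.

\bibitem[Matou\v{s}ek(2002)]{matousek02}
Matou\v{s}ek, J. (2002).
\emph{Lectures on Discrete Geometry}. Springer.

\bibitem[Niederreiter(1992)]{niederreiter92}
Niederreiter, H. (1992).
\emph{Random Number Generation and Quasi-Monte Carlo Methods}. SIAM.

\bibitem[Pach and Tardos(2013)]{pt13}
Pach, J. and G.~Tardos (2013).
Tight lower bounds for the size of epsilon-nets. \emph{J. Amer. Math. Soc.} 26.

\end{thebibliography}
\end{document}
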